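# Bounded weak regret in dueling bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider dueling bandits under the sole assumption that a Condorcet winner exists. The weak regret counts the duels in which this winner does not take part. For every list of gaps of the winner, we determine the optimal weak regret up to a universal constant, and we attain it with one policy that knows nothing about the gaps. The same construction identifies the winner with an optimal number of duels, up to an additive two-arm term. This extends the recent gap-entropy theorem for ordinary bandits to preferences that may be cyclic.

## 1 Introduction

In the dueling bandit problem [YBKJ12], an agent faces $K\ge3$ arms. At each time $t$ it picks two distinct arms $I_t,J_t$ and sees which one wins. The outcome is $+1$ if $I_t$ wins and $-1$ otherwise. Given the past, it has mean $\mu(I_t,J_t)$, where $\mu$ is an unknown antisymmetric matrix. A *policy* is a rule, possibly randomized, that picks each pair from the earlier observations.

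We assume only that some arm $\star$, the *Condorcet winner*, satisfies $\mu(\star,j)>0$ for all $j\ne\star$. Its *gaps* $\Delta_1\le\dots\le\Delta_{K-1}$ are the numbers $\mu(\star,j)$ in increasing order. The (binary) *weak regret* of a policy is
$$R=\mathbb E\sum_{t=1}^\infty\mathbf 1\{\star\notin\{I_t,J_t\}\}.$$

Although the sum runs over all times, $R$ can be finite [CF17]. Whether the known constant bounds on weak regret are optimal was raised as an open question in [SCKV24]. For $R$, the optimal value has so far been known only in terms of $K$ and the smallest gap. We determine it in terms of all the gaps.

### 1.1 Contributions

Say that a gap has *level* $r\ge0$ if it lies in $(2^{-r-1},2^{-r}]$. Let $H_r$ be the sum of $\Delta_k^{-2}$ over the gaps of level $r$, and let $H=\sum_rH_r$. Define $H'_r$ and $H'$ in the same way, with the index $k=1$ left out. Set
$$W=\sum_rH'_r\log\frac{eH}{H'_r},\qquad \Psi=\sum_rH_r\log\frac{eH}{H_r},$$
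where empty levels contribute zero. Then $\Psi=H(1+\mathrm{Ent})$, where $\mathrm{Ent}$ is the *gap entropy* of [CL16].

Let $\mathcal C(\Delta)$ be the class of matrices that have a Condorcet winner whose $k$-th smallest gap is at least $\Delta_k$ for every $k$. Theorems 4 and 8 show that, whenever $\Delta_{K-1}\le1/4$,
$$\inf_{\text{policies}}\ \sup_{\mu\in\mathcal C(\Delta)}R\ \asymp\ W .$$
A single policy attains this for all $\Delta$.

One always has $W\lesssim K/\Delta_1^2$, which is the best previous bound in terms of the gaps, and the difference can be large. If all gaps but $\Delta_1$ equal $1/4$, then $W\asymp K\log(e+1/(K\Delta_1^2))$. If $4^{L-r}$ gaps equal $2^{-r}$ for each $2\le r\le L$, then for large $L$ we have $W\asymp K\log K\log\log K$, while $K/\Delta_1^2\asymp K^2$.

Theorem 5 gives a policy that identifies $\star$ with probability $1-\delta$ after an expected number of duels of order
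$$\Psi+H\log(1/\delta)+\Delta_1^{-2}\log\log(4/\Delta_1).$$
Theorem 9 shows that the first two terms are necessary. The third is the price of an unknown gap, which is already paid with two arms [Far64].

The starting point is an idea of Bubeck, Perchet and Rigollet [BPR13]. When the optimal mean is known, the optimal arm can certify itself against a fixed threshold. One explores only when no arm passes, so exploration is paid for by the rare failures of the optimal arm, and the regret stays bounded. In a dueling problem the threshold comes for free, since $\star$ is the only arm whose row lies above zero. The difficulty is to check $K-1$ unknown gaps at once, and to find a candidate without any transitivity.

### 1.2 Related works

For fixed gaps, [CF17] proved $R=O(K^2)$, and $R=O(K\log K)$ under a total order. The policies of [SCKV24] are analyzed for a loss weighted by the gaps. As observed in [WD26], their results give $R\lesssim K/\Delta_1^2$, and this order is optimal in the worst case. The weak regret bound of [WD26] is also linear in $K$, but it depends on the smallest $|\mu(i,j)|$ over all pairs.

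For identification, [Kar16] introduced the scheme of finding a candidate and then verifying it. The bound $H\log(1/\delta)$ was obtained up to logarithmic factors in [MBJR24]. The bounds of [STV26], also stated up to logarithmic factors, use entries outside the winner's row, as does one bound of [SCKV24]. Such bounds can be smaller than ours on particular matrices. We treat neither this finer dependence nor the weighted loss.

For ordinary bandits, the gap-entropy conjecture of [CL16] was nearly proved in [CLQ17] and was settled in [AKL26, YZZ26]. Those algorithms compare arms with an estimated reference mean, which does not exist when preferences are cyclic.

We borrow several devices from this line of work. Eliminating arms against the output of median elimination goes back to [KKS13]. Doubling budgets, error probabilities proportional to cost, and windows of sample counts in the lower bound come from [CLQ17]. In the proof of Theorem 5, errors are grouped by nested sets and extra confidence is reserved for the last arm, in close analogy with [YZZ26].

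### 1.3 Basic assumptions

We write $a\lesssim b$ when $a\le Cb$ for a universal constant $C$, which we do not optimize. Every call to a subroutine uses fresh duels. Fix $\gamma_0=1/400$.

To *test $c$ against $j$ at scale $r$ with error $p\le\gamma_0$*, let the two arms duel $\lceil32\cdot4^r\log(1/p)\rceil$ times. We say that $c$ *defeats* $j$ if the average outcome exceeds $2^{-r-1}$. Hoeffding's inequality gives two properties:

- **(T1)** If $\mu(c,j)\le2^{-r-2}$, then $c$ defeats $j$ with probability at most $p$.
- **(T2)** If $\mu(c,j)\ge2^{-r}$, then $c$ defeats $j$ with probability at least $1-p$.

For $G>0$, let $\varphi_G(x)=x\log(eG/x)$ on $[0,G]$, and $\varphi_G(x)=G$ for $x>G$. This function is nondecreasing in $x$ and in $G$. It is concave in $x$ and vanishes at zero, so it is subadditive and $\varphi_G(Ax)\le A\varphi_G(x)$ for $A\ge1$. Moreover,
$$\varphi_G(\lambda x)\le\lambda\Big(1+\log\frac1\lambda\Big)\varphi_G(x)\le2\sqrt\lambda\,\varphi_G(x)\qquad(0<\lambda\le1,\ x\le G).\tag{1}$$
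Since $W=\sum_r\varphi_H(H'_r)$ and $\Psi=\sum_r\varphi_H(H_r)$, we have
$$H'\le W,\qquad \max(W,H)\le\Psi\le W+H.\tag{2}$$
Put $\Phi(G)=\sum_r\varphi_G(H'_r)$. For $W\le V\le G$,
$$\Phi(G)\le W+H'\log(G/H')\le V\big(2+\log(G/V)\big).\tag{3}$$
Finally, let $N_r=\#\{k\ge2:\Delta_k\le2^{-r}\}$. The next lemma is proved in Appendix A.

**Lemma 1.** *Suppose that $x_{-1}=0$ and $0\le x_r\le4^{r+1}N_{r-1}+x_{r-1}/2$ for all $r\ge0$. Then $\sum_rx_r\lesssim H'$, and $\sum_r\varphi_G(x_r)\lesssim\Phi(G)$ for every $G\ge H'$.*

The lemma applies to $x_r=4^r\,\mathbb Em_r$ whenever
$$m_0\le K,\qquad\mathbb Em_{r+1}\le4N_r+\mathbb Em_r/8.\tag{4}$$
It also applies, with $G=H$, when the $x_r$ are the quantities $H'_r$ of any matrix in $\mathcal C(\Delta)$. Together with (2), this shows that throughout $\mathcal C(\Delta)$ the values of $W$ and $\Psi$ are at most a constant times their values at $\Delta$. Comparing with equal gaps gives $W\lesssim K/\Delta_1^2$.

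## 2 The case of a given candidate

Suppose first that the agent is handed a candidate $c$ and a budget $G\ge1$. We want to drop a wrong candidate at cost $O(G)$, and to keep the right one forever if $G$ is a large multiple of $W$.

Each subroutine with budget $G$ records a *charge* before each of its steps. If the total charge has reached $G$, it *aborts* without performing the step.

> **Check$(c,G,\gamma)$**, for $\gamma\le\gamma_0$. Start with $S=\{1,\dots,K\}\setminus\{c\}$. For $r=0,1,\dots$, as long as $|S|\ge2$:
>
> 1. Put $x=4^r|S|$ and charge $\varphi_G(x)+x\log(1/\gamma)$.
> 2. Test $c$ against each $j\in S$ at scale $r$ with error $\gamma x/(eG)$. Remove the defeated arms from $S$.
>
> The *partner* $b$ is the arm left in $S$ or, if none is left, any arm removed at the last scale. The *weight* $X$ is the sum of the values $x$ over the scales performed.

A performed step has $x\le\varphi_G(x)<G$. Hence $X<G$, the errors of the performed scales sum to at most $\gamma$, and Check uses at most $33G$ duels.

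> **Policy 1: Trial$(c,G)$.**
>
> (0) Run Check$(c,G,\gamma_0)$. Stop if it aborts. Otherwise put $\ell=G/X$.
>
> For each phase $i=1,2,\dots$, with $G_i=\kappa2^iG$:
>
> (1) Run Check$(c,G_i,\gamma_0e^{-\ell})$. Stop if it aborts.
>
> (2) Let $c$ duel the partner $n_i=\lceil G_ie^\ell\rceil$ times. Stop unless the average outcome exceeds $4/\sqrt{n_i}$.

The partner is set aside because a duel between two arms is free when either of them is $\star$. Step (0) measures how much confidence the budget can buy. Step (2) spends this confidence on a long duel with the partner.

**Theorem 2.** *There are universal constants $\kappa$ and $\lambda_0$ such that the following holds.*

*(a) If $c\ne\star$, the trial stops almost surely, and its expected number of duels without $\star$ is $\lesssim G$.*

*(b) If $c=\star$ and $G\ge\lambda_0W$, the trial never stops with probability at least $9/10$.*

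The theorem follows from two properties of Check. For $j\ne c$, let
$$\rho_j=\min\{r\ge0:\mu(c,j)>2^{-r-2}\},$$
with $\rho_j=\infty$ if $\mu(c,j)\le0$. We say that $j$ is *removed early* if it is removed at a scale $r<\rho_j$.

**Lemma 3.** *Consider Check$(c,G,\gamma)$.*

*(i) For every set $U$ of arms, all of $U$ is removed early with probability at most $\gamma^{|U|}$.*

*(ii) If $c=\star$ and $G\ge H'$, then*
$$\mathbb P(\text{abort})\lesssim\frac{\Phi(G)+H'\log(1/\gamma)}G,\qquad\mathbb EX\lesssim H',\qquad\mathbb P\Big(\text{no abort},\ X<\frac{H'}{32}\Big)\le3\gamma.$$

**Proof.** (i) Suppose that at the start of a scale, $v$ arms of $U$ remain and the earlier errors sum to $\gamma-a$. We show by backward induction that these $v$ arms are all removed early with conditional probability at most $a^v$.

This is clear if no further scale is performed. Otherwise let $p\le a$ be the error of the current scale. By (T1) and independence, any $w$ given arms are removed early at this scale with probability at most $p^w$. The probability in question is therefore at most $\sum_w\binom vwp^w(a-p)^{v-w}=a^v$.

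(ii) Let $m_r=|S|$ when the charge of scale $r$ is made, and $m_r=0$ if it is never made. Let $Z$ count the arms with gap above $2^{-r}$ that are tested at scale $r$ and survive. By (T2), $\mathbb EZ\le\gamma_0\mathbb Em_r$.

We have $m_{r+1}\le N_r+1+Z$, and $m_{r+1}$ is either $0$ or at least $2$. Thus $m_{r+1}\le2(N_r+Z)$, and (4) holds. Lemma 1 and Jensen's inequality bound $\mathbb EX$ and the expected total charge. Markov's inequality then bounds the probability of aborting.

For the last claim, let $j_1$ be an arm with gap $\Delta_1$. By (i) and Markov's inequality, the following holds with probability at least $1-3\gamma$: arm $j_1$ is not removed early, and the other arms removed early account for at most half of the sum $H'$.

If there is no abort, each arm $j\ne b$ that is not removed early contributes at least $4^{\rho_j}\ge\mu(\star,j)^{-2}/16$ to $X$. If $b\ne j_1$, the contribution of $j_1$ makes up for that of $b$. Hence $X\ge H'/32$. ∎

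**Proof of Theorem 2.** (a) Condition on the start of phase $i$. The partner can differ from $\star$ only if $\star$ is removed early, which has probability at most $\gamma_0e^{-\ell}$. If the partner is $\star$, then step (2) is free, and it is passed with probability at most $e^{-8}$.

So the phase is passed with probability at most $1/4$, and its expected cost is at most $33G_i+\gamma_0e^{-\ell}n_i\le34G_i$. The total is at most $33G+34\sum_i4^{1-i}G_i\lesssim G$.

(b) Write $G=\lambda W$ with $\lambda\ge1$. By Lemma 3(ii) and (3), step (0) does not abort and gives $H'/32\le X\le\sqrt\lambda H'$, except with probability at most $3\gamma_0+C/\sqrt\lambda$. On this event,
$$\log(H/H')\le W/H'\le\ell\le32G/H'.$$

The upper bound on $\ell$, together with (3) for $V=G$, shows that step (1) of phase $i$ aborts with probability $\lesssim\log(\kappa2^i)/(\kappa2^i)$.

The lower bound on $\ell$ gives $n_i\ge G_iH/H'\ge\kappa2^i\Delta_1^{-2}$. For $\kappa\ge8$, step (2) therefore fails with probability at most $\exp(-(\sqrt{\kappa2^i}-4)^2/2)$.

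Choose $\kappa$ so that these probabilities sum over $i$ to at most $1/100$, and then choose $\lambda_0$ large. ∎

Policy 1 needs both the right candidate and the right budget. We now remove these two requirements.

## 3 Policies for an unknown winner

Candidates come from an elimination procedure that does not rely on any ordering of the arms. It uses *median elimination* [EMM06]. Given $m$ coins, this algorithm makes at most $Cm$ tosses and, with probability at least $1-\gamma_0$, returns a coin whose probability of heads is within $1/10$ of the largest.

> **Search$(G)$.** Start with $S=\{1,\dots,K\}$ and $r=0$. While $m=|S|\ge3$:
>
> 1. Put $x=4^rm$ and charge $\varphi_G(x)$.
> 2. The coin of $i\in S$ is tossed by testing $i$ against a uniform $j\in S\setminus\{i\}$ at scale $r$ with error $\gamma_0$. It shows heads if $i$ defeats $j$. Select $c\in S$ by median elimination.
> 3. Test $c$ against each $j\in S\setminus\{c\}$ at scale $r+2$ with error $\gamma_0x/(eG)$. Remove the defeated arms.
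> 4. If fewer than $m/6$ arms were removed, the step *stalls* and $r$ increases by one.
>
> Return $S$, which has at most two elements. An aborted search returns no arm.

> **Policy 2.** For each epoch $G=2,4,8,\dots$, run Search$(G)$. Then run Trial$(c,G)$ for each returned arm $c$ in turn.

For identification, the trial is replaced by a finite certificate.

> **Confirm$(c,b,G,\gamma)$.** For $r=0,1,\dots$, charge $\varphi_G(4^r)+4^r\log((r+2)^2/\gamma)$. Test $c$ against $b$ at scale $r$ with error $q_r=\gamma4^r/(eG(r+2)^2)$, and *accept* if $c$ defeats $b$.
>
> **Policy 3.** Put $\gamma=\min\{\gamma_0,(\delta/C_1)^2\}$, where $C_1$ is a large universal constant. For each epoch $G=2,4,8,\dots$, run Search$(G)$. For each returned arm $c$, run Check$(c,G,\gamma)$. If it does not abort, run Confirm$(c,b,G,\gamma)$ with its partner $b$. Output $c$ and stop at the first acceptance.

**Theorem 4.** *On every matrix with a Condorcet winner, Policy 2 satisfies $R\lesssim W$.*

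**Theorem 5.** *Let $\delta\in(0,1/2]$. On every matrix with a Condorcet winner, Policy 3 outputs $\star$ with probability at least $1-\delta$, and its number of duels $\tau$ satisfies*
$$\mathbb E\tau\lesssim\Psi+H\log(1/\delta)+\Delta_1^{-2}\log\log(4/\Delta_1).$$

Comparing one sample from each of two unit-variance Gaussian arms with means in $[0,1]$ produces a duel. Its mean is within a constant factor of the difference between the two means. Theorem 5 therefore contains the upper bound of [AKL26, YZZ26] for $K\ge3$ Gaussian arms.

Both theorems are deduced from the following guarantee.

**Lemma 6.** *Search$(G)$ uses $\lesssim G$ duels. If $G\ge H'$, it returns a set containing $\star$ with probability at least $1-\gamma_0-C\Phi(G)/G$.*

**Proof.** The number of duels in a step is at most a constant times its charge, which gives the first claim. The errors used in line 3 sum over the steps to at most $\gamma_0$. By (T1), $\star$ is removed with probability at most $\gamma_0$.

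Consider a step with $\star\in S$ and $m>4N_r$. Since $m\ge3$, at most $N_r+1\le(m-1)/2$ opponents of $\star$ have gap at most $2^{-r}$. By (T2), the coin of $\star$ shows heads with probability at least $(1-\gamma_0)/2$.

Thus, with probability at least $1-\gamma_0$, the coin of $c$ shows heads with probability at least $0.39$. By (T1), at least a third of the opponents $j$ of $c$ then satisfy $\mu(c,j)>2^{-r-2}$.

By (T2) at scale $r+2$, each of these arms survives line 3 with probability at most $\gamma_0$. More than a quarter of them survive with probability at most $4\gamma_0$. Otherwise at least $(m-1)/4\ge m/6$ arms are removed. So the step stalls with probability at most $5\gamma_0=1/80$.

Let $m_r=|S|$ at the first charge of scale $r$, provided that this charge is made with $\star\in S$. Let $m_r=0$ otherwise. When $m_r>0$, the successive steps of scale $r$ have sizes at most $(5/6)^im_r$, for $i=0,1,\dots$. The event $m_{r+1}>4N_r$ requires a stall at a step of the kind just considered. Hence
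$$\mathbb Em_{r+1}\le4N_r+\frac1{80}\sum_{i\ge0}(5/6)^i\,\mathbb Em_r,$$
and (4) holds.

The charges made at scale $r$ while $\star\in S$ sum to $\lesssim\varphi_G(4^rm_r)$. This follows from (1) if $4^rm_r\le G$, and otherwise the first charge causes an abort. By Jensen's inequality and Lemma 1, the expected total charge made while $\star\in S$ is $\lesssim\Phi(G)$. Markov's inequality bounds the probability of aborting with $\star\in S$. ∎

**Proof of Theorem 4.** A trial of $\star$ costs nothing. By Lemma 6 and Theorem 2(a), epoch $G$ has expected cost $\lesssim G$, given that it starts.

Enlarge $\lambda_0$ if necessary. By Lemma 6, (3) and Theorem 2, an epoch with $G\ge\lambda_0W$ never ends with probability at least $3/4$. If $G_*$ is the first such budget, then
$$R\lesssim\sum_{G<G_*}G+\sum_{j\ge0}4^{-j}2^jG_*\lesssim W.\qquad∎$$

**Proof of Theorem 5.** *Number of duels.* Let $V$ be the right-hand side of the claimed bound, and let $G=\lambda V$ with $\lambda\ge1$. By Lemma 6, Lemma 3(ii) and (3), the search returns $\star$ and the check of $\star$ does not abort, except with probability $\gamma_0+C(1+\log\lambda)/\lambda$.

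Let $r_1$ be the level of $\Delta_1$. By (T2), each test of Confirm$(\star,b,G,\gamma)$ at a scale $r>r_1$ accepts with probability at least $1-\gamma_0$. Its expected total charge is therefore
$$\lesssim\varphi_G(4^{r_1})+4^{r_1}\log\frac{r_1+2}\gamma\lesssim V(1+\log\lambda).$$
So for $\lambda$ above a universal constant, the epoch ends the policy with probability at least $3/4$. Each epoch uses $\lesssim G$ duels. The summation in the previous proof gives $\mathbb E\tau\lesssim V$.

*Correctness.* Fix $c\ne\star$, and let $d=d(c)\ge1$ be the number of arms $j\ne c$ with $\mu(c,j)\le0$. Let $P_G$ be the probability that Check followed by Confirm accepts $c$ with budget $G$. We claim that
$$\sum_GP_G\lesssim(d+1)\gamma^{d/2},\tag{5}$$
where $G$ runs over the powers of two. There are two cases.

In the first case, Confirm accepts at a scale below $\rho_b$. Check has then removed early at least $d-1$ of the $d$ arms above, which has probability at most $d\gamma^{d-1}$. Given the outcome of Check, such an acceptance has probability at most $\sum_{r:4^r<G}q_r$. These sums add up over $G$ to at most $\gamma$. The first case contributes at most $d\gamma^d$.

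In the second case, Confirm accepts at a scale at least $\rho_b$. Let $s$ be the larger of $\rho_b$ and the last scale of Check, so that $4^s<G$. Put $U=\{j\ne c:\rho_j>s\}$. Then $\star\in U$ and $b\notin U$.

The possible sets $U$ are deterministic and nested, so $U$ is determined by its size $u\ge d$. Fix $U$, and let $\mathcal E$ be the event that the second case occurs with this $U$. Put $A=\sum_{j\notin U}4^{\rho_j}$, where $j$ ranges over the opponents of $c$. We bound $\mathbb P(\mathcal E)$ in three ways.

1. On $\mathcal E$, all of $U$ is removed early. By Lemma 3(i), $\mathbb P(\mathcal E)\le\gamma^u$.

2. On $\mathcal E$, arm $\star$ is removed at a scale where $S$ contains $b\notin U$. At any scale with $S\not\subset U$ we have $|S|\le(u+1)|S\setminus U|$. By (T2), an arm $j$ survives each scale $r\ge\rho_j+2$ with probability at most $\gamma_0$. Hence, by (T1),
$$\mathbb P(\mathcal E)\le\frac{u+1}G\sum_{j\notin U}\sum_r4^r\,\mathbb P(j\text{ is tested at scale }r)\lesssim\frac{(u+1)A}G.$$

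3. If $\mathcal E$ is nonempty, then $a_j=4^{\rho_j}/G\le1$ for every $j\notin U$. Let $Z=\sum_{j\notin U}a_j\mathbf 1\{j\text{ is removed early}\}$. On $\mathcal E$, each arm outside $U\cup\{b\}$ that is not removed early contributes at least $4^{\rho_j}$ to $X<G$. So $Z\ge A/G-2$ on $\mathcal E$. Expanding the product $e^Z$ and applying Lemma 3(i) gives
$$\mathbb Ee^Z\le\prod_{j\notin U}\big(1+\gamma(e^{a_j}-1)\big)\le e^{2\gamma A/G}.$$
Therefore $\mathbb P(\mathcal E)\le e^{2-A/(2G)}\lesssim G/A$.

Take the geometric mean of the first bound and the better of the other two:
$$\mathbb P(\mathcal E)\lesssim\gamma^{u/2}\sqrt{u+1}\,\min(A/G,\,G/A)^{1/2}.$$
Summing over the powers of two $G$, and then over $u\ge d$, proves (5).

It remains to sum over the candidates. Among any $n$ arms, each pair adds at least one to the total of their values $d(c)$. If all these values are at most $d$, then $n(n-1)/2\le nd$, so $n\le2d+1$. The probability of a wrong output is thus at most
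$$C\sum_{d\ge1}(2d+1)(d+1)\gamma^{d/2}\le C_1\sqrt\gamma\le\delta.\qquad∎$$

## 4 Lower bounds

We now show that both upper bounds are tight, even for an agent that knows $\Delta$. In this section $\Delta_{K-1}\le1/4$. All the matrices used are *linear*, meaning that $\mu(i,j)=\theta_i-\theta_j$ for some utilities $\theta_i$, and all their entries lie in $[-1/2,1/2]$.

Let $\mathbb P$ and $\tilde{\mathbb P}$ be the laws of the history up to a stopping time $\sigma$ under two such matrices. The chain rule and the data-processing inequality [KCG16] give, for any event $\mathcal E$ determined at time $\sigma$,
$$\mathbb P(\mathcal E)\log\frac1{\tilde{\mathbb P}(\mathcal E)}-\log2\ \le\ \mathrm{KL}(\mathbb P,\tilde{\mathbb P})\ \le\ \frac43\,\mathbb E\sum_{t\le\sigma}(\mu-\tilde\mu)(I_t,J_t)^2.\tag{6}$$
We also use Pinsker's inequality, $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$. Let $T_i(n)$ be the number of the first $n$ duels that involve arm $i$. Write
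$$W=W_0+H'\log(H/H'),\qquad W_0=\sum_rH'_r\log(eH'/H'_r).$$
The term $W_0$ comes from the next lemma, which is proved in Appendix B.

**Lemma 7.** *Let $n\ge\Delta_2^{-2}$. Suppose that a policy satisfies $\mathbb P(T_\star(n)\le n/2)\le1/20$ on every linear matrix in $\mathcal C(\Delta)$. Then $n\gtrsim W_0$.*

We will use a family of matrices in $\mathcal C(\Delta)$. Let $\mu^0$ have utilities $\theta_1=0$ and $\theta_{k+1}=-\Delta_k$. For $k\ge1$, let $\mu^k$ be obtained from $\mu^0$ by raising $\theta_{k+1}$ to $+\Delta_k$.

The winner of $\mu^k$ is arm $k+1$. Its gap to arm $1$ is $\Delta_k$, and every other gap has increased. So $\mu^k\in\mathcal C(\Delta)$.

**Theorem 8.** *For any policy, the supremum $\bar R$ of the weak regret over the linear matrices in $\mathcal C(\Delta)$ satisfies $\bar R\gtrsim W$.*

**Proof.** We may assume that $\bar R<\infty$.

*Step 1: $\bar R\gtrsim\Delta_2^{-2}$.* Give three arms utility $0$, and give the others utilities $-\Delta_3,\dots,-\Delta_{K-1}$. Let $n=\lceil\Delta_2^{-2}/50\rceil$. Every duel misses one of the three arms. So one of them is absent from at least $n/3$ of the first $n$ duels with probability at least $1/3$.

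Raise the utility of this arm to $\Delta_2$. The new matrix is in $\mathcal C(\Delta)$, and the law of the first $n$ duels moves by less than $1/4$ in total variation. Hence $\bar R\ge n/36$.

*Step 2: $\bar R\gtrsim W_0$.* By Markov's inequality, Lemma 7 applies with $n=\lceil\max(40\bar R,\Delta_2^{-2})\rceil$. By Step 1, $n\lesssim\bar R$.

*Step 3: $\bar R\gtrsim H'\log(H/H')$.* This step adapts the argument of [LR85] and of [BPR13, Theorem 6]. Let $n=\lfloor\Delta_1^{-2}/300\rfloor$, and suppose first that $n\ge40\bar R$.

Exchanging arms $1$ and $2$ in $\mu^0$ moves the law of the first $n$ duels by less than $1/10$ in total variation. Under $\mu^0$, arm $1$ is absent from more than $10\bar R$ of these duels with probability at most $1/10$. By the exchange, the same holds for arm $2$ with probability at most $1/5$.

Call a duel *outer* if it involves an arm other than $1$ and $2$. An outer duel misses arm $1$ or arm $2$. Let $\mathcal E$ be the event that at most $20\bar R$ of the first $n$ duels are outer. It has probability at least $0.7$ under $\mu^0$.

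For $k\ge2$, on $\mathcal E$ the winner of $\mu^k$ is absent from at least $n/2$ duels. So $\mathcal E$ has probability at most $2\bar R/n$ under $\mu^k$.

Let $\sigma$ be the first time at which more than $20\bar R$ outer duels have occurred, capped at $n$. The event $\mathcal E$ is determined at time $\sigma$, so (6) gives
$$\mathbb E_{\mu^0}T_{k+1}(\sigma)\gtrsim\Delta_k^{-2}\log\frac n{2\bar R}\qquad(k\ge2).$$
The left-hand sides sum to at most $2(20\bar R+1)\lesssim\bar R$. Hence $\log(n/(2\bar R))\lesssim\bar R/H'$.

Put $y=\bar R/H'$, which is $\gtrsim1$ by Step 2. Whether or not $n\ge40\bar R$, we obtain $\Delta_1^{-2}\lesssim\bar Re^{Cy}$. Then $H/H'\le1+Cye^{Cy}$, and so $\log(H/H')\lesssim y$. ∎

The same two tools apply to identification.

**Theorem 9.** *Let $\delta\le1/40$. Suppose that a policy stops and outputs $\star$ with probability at least $1-\delta$ on every linear matrix in $\mathcal C(\Delta)$. Then the supremum $\bar\tau$ of its expected number of duels over these matrices satisfies $\bar\tau\gtrsim\Psi+H\log(1/\delta)$.*

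**Proof.** We may assume that $\bar\tau<\infty$. Apply (6) to $\mu^0$, $\mu^k$ and the event that the output is arm $1$. This gives $\mathbb E_{\mu^0}T_{k+1}(\tau)\gtrsim\Delta_k^{-2}\log(1/\delta)$. Summing over $k\ge1$ yields $\bar\tau\gtrsim H\log(1/\delta)$.

Now extend the policy so that, after it stops, its output takes part in every duel. Let $n=\lceil\max(120\bar\tau,\Delta_2^{-2})\rceil\lesssim\bar\tau$. With probability at least $19/20$, the output is correct and $\tau<n/3$. Lemma 7 gives $\bar\tau\gtrsim W_0$. Finally, $\Psi\le W+H\le W_0+2H$ by (2). ∎

The lower bounds use only linear matrices, while the upper bounds allow arbitrary cycles and ties among the losing arms. So once the winner's gaps are given, transitivity improves neither problem by more than a constant factor in the worst case, apart from the two-arm term in identification. The two problems do differ in the role of the closest rival. Identification pays $\Delta_1^{-2}$ for it, whereas weak regret pays only $H'\log(H/H')$.

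## Appendix A. Proof of Lemma 1

A gap of level $s$ contributes at least $4^s$ to $H'_s$. Hence $N_{k-1}\le\sum_{s\ge k-1}4^{-s}H'_s$. Unrolling the recursion gives
$$x_r\le\sum_{k=0}^r2^{k-r}4^{k+1}N_{k-1}\le4\sum_sH'_s\,2^{-r}4^{-s}\sum_{k\le\min(r,s+1)}8^k\lesssim\sum_s2^{-|r-s|}H'_s.$$
Summing over $r$ proves the first claim. Since $H'_s\le G$, subadditivity and (1) give
$$\varphi_G(x_r)\lesssim\sum_s2^{-|r-s|/2}\varphi_G(H'_s).$$
Summing over $r$ proves the second. ∎

## Appendix B. Proof of Lemma 7

Let $\eta=1/20$. Let $Z$ take the value $\Delta_k$ with probability $\eta/(K-1)$ for each $k\ge2$, and the value $1/4$ with the remaining probability.

Draw the $K$ utilities as independent copies of $-Z$. Since $\sum_iT_i(n)=2n$, some arm $i$ has $\mathbb ET_i(n)\le2n/K$ under this mixture. Fix this arm and write $T=T_i(n)$.

Let $\mathbb P_z$ be the law obtained when $\theta_i=-z$ and the other utilities remain random. With $t_k=\mathbb E_{\Delta_k}T$, we have
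$$\sum_{k\ge2}t_k\le2n/\eta=40n.\tag{7}$$
The bound (6) applies to the laws $\mathbb P_z$, because we may include the other utilities in the observation.

Under $\mathbb P_0$, arm $i$ is the winner, and its gaps are $K-1$ independent copies of $Z$. Let $F$ be the distribution function of $Z$. Daniels' inequality [Dan45] states that the empirical distribution function of an independent sample from $F$ exceeds $F/\eta$ somewhere with probability at most $\eta$.

For $z<1/4$ we have $(K-1)F(z)/\eta\le\#\{k:\Delta_k\le z\}$. So the matrix lies in $\mathcal C(\Delta)$ with probability at least $1-\eta$. Therefore
$$\mathbb P_0(T\le n/2)\le1/10.$$

For $k\ge2$, put
$$v_k=\Delta_k^2t_k,\qquad\mathcal E_k=\{1/100\le\Delta_k^2T\le10v_k\}.$$
The event $\{\Delta_k^2T<1/100\}$ has $\mathbb P_0$-probability at most $1/10$, because $n\ge\Delta_k^{-2}$. It is decided after at most $\Delta_k^{-2}/100$ outcomes of arm $i$ have been seen. By (6) and Pinsker's inequality, its $\mathbb P_{\Delta_k}$-probability is at most $1/5$.

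Markov's inequality now gives $\mathbb P_{\Delta_k}(\mathcal E_k)\ge1/2$. In particular, $v_k\ge1/1000$. Since $\mathrm{KL}(\mathbb P_{\Delta_k},\mathbb P_0)\le4v_k/3$, inequality (6) yields
$$\mathbb P_0(\mathcal E_k)\ge e^{-3v_k}/4.$$

In each level $r$ with $H'_r>0$, choose an index $k(r)\ge2$ that minimizes $v_k$, and put $w_r=v_{k(r)}$. The chosen gaps lie in distinct dyadic intervals. Hence, for every value of $T$,
$$\sum_r\frac{\mathbf 1_{\mathcal E_{k(r)}}}{10w_r}\le\sum_{r:\ \Delta_{k(r)}^2T\ge1/100}\frac1{\Delta_{k(r)}^2T}\le300.$$
Take expectations under $\mathbb P_0$ and use $1/w\ge e^{-w}$. This gives $\sum_re^{-4w_r}\le C_0:=12000$.

By the nonnegativity of relative entropy,
$$4\sum_rH'_rw_r\ge\sum_rH'_r\log\frac{H'}{H'_r}-H'\log C_0.$$
We also have $\sum_rH'_rw_r\ge H'/1000$. These two bounds together give $\sum_rH'_rw_r\gtrsim W_0$. Finally,
$$\sum_{k\ge2}t_k=\sum_{k\ge2}v_k\Delta_k^{-2}\ge\sum_rH'_rw_r,$$
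and (7) completes the proof. ∎
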